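\documentclass[oneside,openany,abstract=true,titlepage=false,numbers=noenddot,DIV=12,11pt]{scrreprt}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\cantor}{2^{\N}}
\newcommand{\HH}{\mathbb H}
\newcommand{\cube}[1]{[#1]^{\N}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\lecl}{\leq_{\mathrm{cl}}}
\newcommand{\wqo}{\textsc{wqo}}
\newcommand{\bqo}{\textsc{bqo}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
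\DeclareMathOperator{\id}{id}

\begin{document}

\title{A better-quasi-order for Borel relations\\ and systems of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every $k$, tuples of $k$ continuous functions on a zero-dimensional Borel space, together with a Borel labelling of that space by a better-quasi-order, are better-quasi-ordered by simultaneous continuous reducibility. This unifies the theorem of van Engelen, Miller and Steel on Borel labellings with the theorem of Carroy and Pequignot on continuous functions, for Borel domains, and gives a short proof of the latter. It follows that continuous reducibility is a better-quasi-order on the Borel functions whose graph is covered by $k$ continuous functions, and that the Borel $k$-ary relations on the Cantor space are better-quasi-ordered by Wadge reductions that can be inverted coordinate by coordinate.
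\end{abstract}

\tableofcontents

\chapter{Introduction}

\begin{definition}
Let $f:X\to Y$ and $g:X'\to Y'$ be functions between topological spaces. A \emph{continuous reduction} of $f$ to $g$ is a pair of continuous maps $\sigma:X\to X'$ and $\tau:\im(g\sigma)\to Y$ with $f=\tau g\sigma$. We write $f\leq g$ when there is one.
\end{definition}

A quasi-order is a \emph{well-quasi-order} (\wqo{}) if every sequence $(q_n)$ in it has $q_m\leq q_n$ for some $m<n$. The stronger notion of \emph{better-quasi-order} (\bqo{}) is recalled in Section~\ref{sec:multi}. By a \emph{Borel space} we mean a space homeomorphic to a Borel subset of a Polish space. A map into a set with no specified topology is called \emph{Borel} if it has countable range and Borel fibres.

Two theorems say that continuous reducibility on zero-dimensional spaces is well behaved. That of van Engelen, Miller and Steel \cite{vEMS} allows functions of any Borel complexity, but treats their values as mere labels. That of Carroy and Pequignot \cite{CP} takes the topology of the range into account, but only for continuous functions. Their proofs have little in common. We prove a single theorem that combines the two situations and holds for several functions at once.

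\begin{definition}\label{def:system}
Let $k\geq1$ and let $Q$ be a quasi-order. A \emph{$Q$-labelled $k$-system} $\F=(X,(f_i)_{i<k},c)$ consists of a non-empty zero-dimensional Borel space $X$, continuous functions $f_i$ from $X$ to a common separable metrizable space $Y$, and a Borel map $c:X\to Q$.

Given a second such system $\G=(X',(g_i)_{i<k},d)$, we write $\F\leq\G$ if there are continuous maps $\sigma:X\to X'$ and $\tau:\bigcup_{i<k}\im(g_i\sigma)\to Y$ such that
\[
f_i=\tau g_i\sigma\quad\text{for all }i<k,\qquad\text{and}\qquad c(x)\leq_Q d(\sigma(x))\quad\text{for all }x\in X.
\]
We write $\F\lecl\G$ if moreover $\sigma$ can be taken to be a closed embedding.
\end{definition}

Both relations are quasi-orders. Note that the same $\tau$ has to serve all $k$ functions. Here is our main result.

\begin{maintheorem}\label{main1}
For every $k\geq 1$ and every better-quasi-order $Q$, the $Q$-labelled $k$-systems are better-quasi-ordered by $\lecl$, and therefore by $\leq$.
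\end{maintheorem}

When the functions are constant, this is essentially the theorem of van Engelen, Miller and Steel. When $k=1$ and $Q$ is a point, it is the theorem of Carroy and Pequignot for Borel domains, in particular for Polish ones, with the new information that $\sigma$ can be a closed embedding. This makes a real difference: all continuous functions with uncountable image in their setting are equivalent for $\leq$, while they form uncountably many classes for $\lecl$.

Carroy and Pequignot conjecture in \cite{CP} that their theorem extends to Borel functions between zero-dimensional Polish spaces. Say that $f:X\to Y$ is \emph{$k$-covered} if there are continuous $f_0,\dots,f_{k-1}:X\to Y$ with $f(x)\in\{f_0(x),\dots,f_{k-1}(x)\}$ for every $x$. Continuous functions are $1$-covered, and functions with at most $k$ values are $k$-covered. The real functions that are Borel and $k$-covered for some $k$ form the ring generated by the continuous functions and the characteristic functions of Borel sets. We obtain the conjectured conclusion for each fixed $k$.

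\begin{maintheorem}\label{main2}
For every $k\geq1$, continuous reducibility is a better-quasi-order on the $k$-covered Borel functions from a zero-dimensional Borel space to a separable metrizable space. This remains true if $\sigma$ is required to be a closed embedding.
\end{maintheorem}

Main Theorem~\ref{main1} is also a theorem of Wadge theory in dimension $k$. For $\tau:\cantor\to\cantor$, let $\tau^k$ be the map that applies $\tau$ to each coordinate of $(\cantor)^k$.

\begin{maintheorem}\label{main3}
For Borel sets $R,S\subseteq(\cantor)^k$, write $R\preceq S$ if there are continuous maps $\sigma:(\cantor)^k\to(\cantor)^k$ and $\tau:\cantor\to\cantor$ such that
\[
R=\sigma^{-1}(S)\qquad\text{and}\qquad\tau^k\sigma=\id.
\]
For every $k\geq 1$, the relation $\preceq$ is a better-quasi-order.
\end{maintheorem}

All three theorems are proved in $\mathsf{ZFC}$.

\section{The context}

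By the work of Wadge, Martin and Monk, the Borel subsets of the Baire space are \wqo{} under continuous preimages \cite{Wadge}. Van Engelen, Miller and Steel \cite[Section 3]{vEMS} replaced the two truth values by an arbitrary \bqo{} and obtained injective reductions; the case $k=1$ of Main Theorem~\ref{main3} is in essence theirs. Louveau and Saint-Raymond \cite{LSR} obtained increasing reductions, and Kihara and Montalb\'an \cite{KM} described the degrees of \bqo{}-valued Borel functions. In these results the values are compared inside a fixed quasi-order, so there is no map $\tau$ on the range to be constructed.

Carroy \cite{Carroy} asked whether continuous reducibility is a \wqo{} on the continuous functions, and on the Borel functions, between zero-dimensional Polish spaces. Carroy and Pequignot \cite{CP} answered the first question by a complete classification. They stratify the scattered functions by Cantor--Bendixson rank and show that every level is finitely generated. Their theorem also covers analytic domains, as well as arbitrary zero-dimensional separable metrizable domains when the range is countable. We do not reprove these extensions or the classification. On the other hand, finite generation is not available in our setting, since constant functions with two labels already form uncountably many classes. For discontinuous functions with arbitrary range, well-behaved hierarchies have been found for coarser reducibilities, in which $\sigma$ may depend on the required precision or $g$ may be used infinitely often \cite{DDW,Kihara}.

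Main Theorem~\ref{main1} lies close to a negative result. Carroy, Pequignot and Vidny\'anszky \cite{CPV} showed that if both $\sigma$ and $\tau$ are required to be embeddings, then the continuous self-maps of $\cantor$ carry a complete analytic quasi-order. We see that the requirement on $\sigma$ alone is harmless.

Finally, our theorem has combinatorial content even for finite domains. There it compares hypergraphs by asking whether one is a homomorphic image of a part of the other. Related orders on finite structures are studied by Huczynska and Ru\v skuc \cite{HR}.

\section{The strategy}

Let $\HH$ be the Hilbert cube, with a fixed metric. Call a system \emph{compact} if its domain is a closed subset of $\cantor$ and its functions take values in $\HH$. Write $\cube A$ for the space of infinite subsets of $A\subseteq\N$, and $Z^-$ for $Z\setminus\{\min Z\}$. In Chapter~\ref{ch:prelim} we reduce everything to the following statement.

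\begin{theorem}\label{thm:compact}
Let $Q$ be any quasi-order. Let $Z\mapsto\F_Z=(X_Z,(f_{Z,i})_{i<k},c_Z)$ be a locally constant map from $\cube\N$ to the compact $Q$-labelled $k$-systems, such that $\F_Z\not\leq\F_{Z^-}$ for all $Z$. Then there are an infinite set $W$ and a Borel map $Z\mapsto x_Z\in X_Z$ on $\cube W$ such that
\[
c_Z(x_Z)\not\leq_Q c_{Z^-}(x_{Z^-})\qquad\text{for all }Z\in\cube W.
\]
\end{theorem}

We borrow the general plan from \cite{vEMS}. One finds a determined game in which a win for player II yields a reduction. One then plays the winning strategies of player I against each other, so that the moves of I in the game attached to $Z^-$ become those of II in the game attached to $Z$. The plays are built by a recursion along the countable ordinals.

The difficulty is the map $\tau$. A play follows a single point of the domain, whereas $\tau$ must be the same for all plays. In our game, II commits to finitely many values of $\tau$ in each round. Player I then forbids finitely many points, which stand for the commitments made in other plays. We show in Chapter~\ref{ch:game} that this is enough to assemble a global $\tau$.

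The price is paid when the strategies are combined. The commitment in the game $Z$ has to predict the move of I in the game $Z$ from the move of I in the game $Z^-$, although both moves are replies to the commitments themselves. Chapter~\ref{ch:hyper} solves this circular problem. It is purely combinatorial, and it is where the finiteness of $k$ matters most. The game and the results of that chapter are the new ingredients. We close with consequences, limitations and questions in Chapter~\ref{ch:conclusion}.

\chapter{Preliminaries}\label{ch:prelim}

We identify $k$ with $\{0,\dots,k-1\}$. The letter $Z$ always denotes an infinite subset of $\N$, and $Z|l$ is the set of its first $l$ elements. For finite $s$, we write $s\sqsubset Z$ if $s$ is an initial segment of $Z$. A \emph{Borel family} is a Borel map on some $\cube A$ in the sense fixed in the introduction; in particular it takes countably many values.

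\section{Multi-sequences}\label{sec:multi}

A map $\varphi:\cube A\to Q$ is \emph{bad} if $\varphi(Z)\not\leq_Q\varphi(Z^-)$ for every $Z$. The quasi-order $Q$ is a \bqo{} if no locally constant map $\cube\N\to Q$ is bad \cite{NW,Simpson}. Finite quasi-orders are \bqo{}, a disjoint union of two \bqo{}s is \bqo{}, and every \bqo{} is \wqo{}. If $h:P\to Q$ satisfies $h(p)\leq h(p')\Rightarrow p\leq p'$ and $Q$ is \bqo{}, then so is $P$. See \cite{Pequignot} for an introduction.

To \emph{thin} $A$ is to replace it by an infinite subset. We use the Galvin--Prikry theorem \cite{GP} in the following forms.

\begin{fact}\label{fact:ramsey}
Each of the following can be arranged by thinning $A$.
\begin{enumerate}
\item A given Borel family on $\cube A$ with finite range is constant.
\item A given Borel family on $\cube A$ is locally constant.
\item A given Borel map $\ell:\cube A\to\N$ satisfies $\ell(Z)\leq\ell(Z^-)$ for all $Z$.
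\item Given, for each non-empty finite $s\subseteq A$, a Borel map $h_s$ with finite range on $\{Z\in\cube A\mid s\sqsubset Z\}$, each $h_s$ is constant.
\end{enumerate}
\end{fact}

The first item is the theorem itself, and the second is a standard consequence \cite{Simpson}. The third follows from the first, as $\N$ has no infinite descending sequence. For the fourth, choose the elements of the new set one at a time. After choosing $b$, apply the first item to the remaining candidates, once for each of the finitely many relevant $s$ with $\max s=b$.

By the second item, a \bqo{} admits no bad Borel family either. The next lemma is the one behind the transfinite arguments of \cite{vEMS}.

\begin{lemma}\label{lem:tower}
Let $(A_\alpha)_{\alpha<\omega_1}$ be infinite subsets of $\N$ such that $A_\alpha\setminus A_\beta$ is finite whenever $\beta<\alpha$. Then some infinite set is included in $A_\alpha$ for infinitely many $\alpha$.
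\end{lemma}

\begin{proof}
Call a finite set \emph{large} if it is included in $A_\alpha$ for uncountably many $\alpha$. Start with $w_0=\emptyset$. Suppose that $w_n$ is large and included in $A_{\alpha_j}$ for all $j<n$. Choose a new index $\alpha_n$ with $w_n\subseteq A_{\alpha_n}$. Every $A_\beta$ meets $\bigcap_{j\leq n}A_{\alpha_j}\setminus w_n$, so this countable set has an element $b$ such that $w_{n+1}=w_n\cup\{b\}$ is large. The set $\bigcup_nw_n$ is included in every $A_{\alpha_n}$.
\end{proof}

\section{Reduction to compact systems}

Let $Q_\bot$ be $Q$ with a new element $\bot$, incomparable with all the others.

\begin{proposition}\label{prop:compactify}
To every $Q$-labelled $k$-system $\F$ one can assign a compact $Q_\bot$-labelled $(k+1)$-system $\hat\F$ in such a way that $\hat\F\leq\hat\G$ implies $\F\lecl\G$.
\end{proposition}

\begin{proof}
Let $\F=(X,(f_i)_{i<k},c)$, and embed the codomain in $\HH$. Every finite open cover of $X$ is refined by a finite clopen partition. So for each $n$ there is a finite clopen partition of $X$ such that each $f_i$ maps each piece to a set of diameter at most $2^{-n}$. Enumerate all these pieces together with a countable clopen basis, and use their characteristic functions to embed $X$ in $\cantor$.

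The functions $f_i$ are now uniformly continuous, so they extend to the closure $\hat X$ of $X$. By the Lusin--Souslin theorem \cite[15.1]{Kechris}, $X$ is Borel in $\hat X$. Extend $c$ by the value $\bot$, and add an embedding $f_k:\hat X\to\HH$ as the last function. This defines $\hat\F$.

Let $(\sigma,\tau)$ witness $\hat\F\leq\hat\G$, and let $X'$ be the domain of $\G$. Since $f_k=\tau g_k\sigma$, the map $\sigma$ is injective, hence an embedding by compactness. The labels give $\sigma^{-1}(X')=X$, so $\sigma(X)=\sigma(\hat X)\cap X'$ is closed in $X'$. The restrictions of $\sigma$ and $\tau$ witness $\F\lecl\G$.
\end{proof}

\begin{proposition}\label{prop:deduce}
Theorem~\ref{thm:compact} implies the three Main Theorems.
\end{proposition}

\begin{proof}
In Theorem~\ref{thm:compact}, the map $Z\mapsto c_Z(x_Z)$ is a bad Borel family. So compact systems labelled by a \bqo{} are \bqo{} under $\leq$. Main Theorem~\ref{main1} follows by Proposition~\ref{prop:compactify}.

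For Main Theorem~\ref{main2} we can ignore the empty function, which reduces to everything. Let $f$ be Borel and covered by $f_0,\dots,f_{k-1}$. Order $k$ by equality, and let $c(x)$ be the least $i$ with $f(x)=f_i(x)$. Suppose that $(\sigma,\tau)$ reduces this system to the one obtained in the same way from $g$. If $c(x)=i$, then $g\sigma(x)=g_i\sigma(x)$, so $\tau g\sigma(x)=f_i(x)=f(x)$. Hence $(\sigma,\tau)$ reduces $f$ to $g$.

For Main Theorem~\ref{main3}, assign to $R$ the system with domain $(\cantor)^k$, the $k$ projections as functions, and the characteristic function of $R$ as labelling, the two labels being incomparable. A reduction between two such systems is as required, except that $\tau$ is only defined on a non-empty compact subset of $\cantor$. Compose it with a retraction of $\cantor$ onto that set.
\end{proof}

\chapter{Hypergraphs and the Guessing Theorem}\label{ch:hyper}

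The goal of this chapter is the Guessing Theorem~\ref{thm:guess}. We derive it from a reflection theorem for finite hypergraphs.

\section{Kernels and germs}

A \emph{partial tuple} is a function whose domain is a subset of $k$. Its values are its \emph{vertices}. A sequence of partial tuples is a \emph{sunflower} if, along the sequence, each coordinate is either always undefined, or constant, or injective. Every infinite sequence has a subsequence that is a sunflower, as one sees by treating the coordinates in turn. This is the infinite form of the lemma of Erd\H os and Rado \cite{ER}.

A partial tuple $\kappa$ is a \emph{kernel} of a set $P$ of partial tuples if, for every finite set $F$, some $e\in P$ extends $\kappa$ and satisfies $e(i)\notin F$ for all $i\in\dom e\setminus\dom\kappa$.

\begin{lemma}\label{lem:kernels}
A set $P$ of partial tuples has finitely many $\subseteq$-minimal kernels, and each member of $P$ extends one of them.
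\end{lemma}

\begin{proof}
Members of $P$ are kernels, which gives the second claim. If the first fails, there is a sunflower of pairwise distinct minimal kernels. It has an injective coordinate, so its constant part $\kappa$ is a proper restriction of each of its terms. Given $F$, choose a term whose injective coordinates avoid $F$, and apply the definition of kernel to that term. This shows that $\kappa$ is a kernel, against minimality.
\end{proof}

\begin{definition}
A \emph{hypergraph} is a finite set $H$ in which each element $e$ carries a partial tuple $\bar e$. Distinct elements may carry the same tuple. A finite subset of $\N^k$ is a hypergraph with $\bar e=e$.
\begin{enumerate}
\item A map $\phi:H\to H'$ is \emph{consistent} if there is a function $t$, defined on the vertices occurring in $\phi(H)$, with $t\circ\overline{\phi(e)}\subseteq\bar e$ for all $e\in H$.
\item A pair $(e,e')\in H\times H'$ \emph{clashes} if the one-point map $e\mapsto e'$ is not consistent. That is, either $\dom\bar e'\not\subseteq\dom\bar e$, or $\bar e'(i)=\bar e'(j)$ and $\bar e(i)\neq\bar e(j)$ for some $i,j$.
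\item A relation $E\subseteq H\times H'$ is \emph{unavoidable} if it meets the graph of every consistent map $H\to H'$.
\end{enumerate}
\end{definition}

Consistent maps are closed under composition.

Given an infinite $A\subseteq\N$, we fix a non-principal ultrafilter on $A$, and \emph{for most $n$} means for all $n$ in some member of it. If $H_n$ is a non-empty hypergraph for most $n$, a \emph{germ} of $(H_n)_n$ is an element $e$ of their ultraproduct. It carries a partial tuple $\bar e$, whose vertices are classes of sequences of vertices. For each germ $e$ and each such vertex $y$ we fix representing sequences $n\mapsto e(n)$ and $n\mapsto y(n)$, defined on all of $A$. For most $n$, the tuple carried by $e(n)$ is obtained by evaluating the vertices of $\bar e$ at $n$.

\begin{lemma}\label{lem:germs}
Let $H$ be a hypergraph. Suppose that, for most $n$, the relation $E^n\subseteq H\times H_n$ is unavoidable and contains all clashing pairs. Let $\psi$ assign a germ to each $\theta\in H$, and let $t$ be a function on a set $K$ such that:
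\begin{enumerate}
\item if $\overline{\psi(\theta)}(i)=y\in K$, then $\bar\theta(i)$ is defined and equal to $t(y)$;
\item no vertex outside $K$ occurs in both $\psi(\theta)$ and $\psi(\theta')$ for $\theta\neq\theta'$.
\end{enumerate}
Then there is $\theta\in H$ such that $(\theta,\psi(\theta)(n))\in E^n$ for most $n$.
\end{lemma}

\begin{proof}
Otherwise, for most $n$, the graph of $\phi_n:\theta\mapsto\psi(\theta)(n)$ misses $E^n$, and so contains no clashing pair. For most $n$, evaluation at $n$ is also injective on the finitely many vertices involved. Send $y(n)$ to $t(y)$ when $y\in K$. Any other vertex occurs in a single $\psi(\theta)$, and the absence of a clash gives it a well-defined image in $\bar\theta$. So $\phi_n$ is consistent, a contradiction.
\end{proof}

\section{Reflection for finite hypergraphs}

\begin{theorem}[Reflection Theorem]\label{thm:reflect}
Let $Z\mapsto(H_Z,E_Z)$ be a Borel family on $\cube A$, where $H_Z\subseteq\N^k$ is finite and $E_Z\subseteq H_Z\times H_{Z^-}$ is unavoidable. Then there are an infinite $B\subseteq A$ and a Borel family $Z\mapsto e(Z)\in H_Z$ such that $(e(Z),e(Z^-))\in E_Z$ for all $Z\in\cube B$.
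\end{theorem}

We first contract the hypergraphs, until they depend on one integer only. We then solve the problem in that case, and finally expand the solution. The last step follows the usual reflection argument for iterated power sets (see \cite{Pequignot}).

\begin{proof}
By thinning, assume that the family is locally constant. Each $H_Z$ is non-empty, since the empty map is consistent. The letters $a,n$ denote elements of $A$, and $u,s,w$ finite subsets of $A$, with $u$ non-empty. Juxtaposition, as in $aun$, denotes the union of sets and integers that are assumed to be listed in increasing order.

Call $u$ \emph{terminal} if, for every $w$ lying below $\min u$, including the empty one, the pair $(H_{w\cup Z},E_{w\cup Z})$ is the same for all $Z\sqsupset u$ in $\cube A$. Every $Z$ has a terminal initial segment. If $u$ is terminal, so are $un$ and $au$.

\medskip
\emph{Step 1: contraction.} For every $u$ we define:
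\begin{itemize}
\item a non-empty hypergraph $H_u$;
\item for each $a<\min u$, an unavoidable relation $E_{a,u}\subseteq H_{au}\times H_u$;
\item for most $n$, a surjection $\pi_{u,n}:H_{un}\to H_u$ and an injection $y\mapsto y(n)$ from the vertices of $H_u$ to those of $H_{un}$, such that
\begin{equation}\label{eq:proj}
\overline{\pi_{u,n}(e)}(i)=y\quad\text{implies}\quad\bar e(i)=y(n).
\end{equation}
\end{itemize}
By \eqref{eq:proj}, each $\pi_{u,n}$ is consistent. These data determine, for $s$ possibly empty, for $a$ below $s$, and for most $n$, a relation $E^n_{a,s}\subseteq H_{as}\times H_{sn}$:
\begin{equation}\label{eq:En}
(\theta,e')\in E^n_{a,s}\iff(\theta,e')\text{ clashes, or }(e,e')\in E_{a,sn}\text{ for some }e\in\pi_{as,n}^{-1}(\theta).
\end{equation}
This relation is unavoidable. Indeed, if $\phi:H_{as}\to H_{sn}$ is consistent, then so is $\phi\,\pi_{as,n}$, and its graph meets $E_{a,sn}$.

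If $u$ is terminal, take any $Z\sqsupset u$, and set $H_u=H_Z$ and $E_{a,u}=E_{\{a\}\cup Z}$. Let $\pi_{u,n}$ and $y\mapsto y(n)$ be the identity maps.

For non-terminal $u$ we use recursion, assuming that the data are defined at all sets $wuw'\neq u$. This recursion is well founded. Along an infinite chain of such extensions the minimum would eventually be constant, and we would get an infinite set with no terminal initial segment.

For most $n$, define the \emph{profile} of $e'\in H_{un}$ to be
\[
\{(a,\theta)\mid a<\min u,\ \theta\in H_{au},\ (\theta,e')\in E^n_{a,u}\}.
\]
It is a subset of a finite set that does not depend on $n$. So each germ $e'$ of $(H_{un})_n$ has a profile, namely that of $e'(n)$ for most $n$. Consider the pairs $(\Pi,\kappa)$, where $\kappa$ is a minimal kernel of the set of tuples carried by the germs of profile $\Pi$. By Lemma~\ref{lem:kernels} there are finitely many such pairs.

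For most $n$, we can assign to each $e'\in H_{un}$ one of these pairs $\pi_{u,n}(e')=(\Pi,\kappa)$, so that $\Pi$ is the profile of $e'$ and $\bar e'$ extends the evaluation of $\kappa$ at $n$. Otherwise the counterexamples would form a germ contradicting Lemma~\ref{lem:kernels}. The range of $\pi_{u,n}$ is the same for most $n$. Let $H_u$ be this range, with $(\Pi,\kappa)$ carrying $\kappa$. For most $n$, evaluation at $n$ is injective on the vertices of $H_u$, and \eqref{eq:proj} holds. Put $(\theta,(\Pi,\kappa))$ in $E_{a,u}$ when $(a,\theta)\in\Pi$. Thus for non-terminal $u$ and most $n$,
\begin{equation}\label{eq:profile}
(\theta,\pi_{u,n}(e'))\in E_{a,u}\iff(\theta,e')\in E^n_{a,u}.
\end{equation}

To see that $E_{a,u}$ is unavoidable, let $\phi:H_{au}\to H_u$ be consistent, as witnessed by $t$, and let $K=\dom t$. Treat the elements $\theta\in H_{au}$ in turn. If $\phi(\theta)=(\Pi,\kappa)$, choose a germ $\psi(\theta)$ of profile $\Pi$ whose tuple extends $\kappa$, and whose remaining entries avoid $K$ and the vertices of the germs already chosen. This is possible because $\kappa$ is a kernel. Lemma~\ref{lem:germs} gives $\theta$ such that $(a,\theta)$ belongs to the profile of $\psi(\theta)$. So $(\theta,\phi(\theta))\in E_{a,u}$.

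\medskip
\emph{Step 2: one integer.} Write $H_n$ for $H_{\{n\}}$. In this step, germs are germs of $(H_n)_n$. Say that $\theta\in H_a$ \emph{defeats} a germ $e'$ if $(\theta,e'(n))\in E^n_{a,\emptyset}$ for most $n$.

We claim that, for every finite set $K$ of vertices of germs and every $a$, there are $\theta\in H_a$ and a finite set $F$ such that $\theta$ defeats every germ $e'$ with the following property:
\begin{itemize}
\item[$(*)$] whenever $\bar e'(i)=y$, either $y\in K$ and $\bar\theta(i)=y(a)$, or $y\notin K\cup F$.
\end{itemize}
Otherwise, treat the elements $\theta\in H_a$ in turn. Choose a germ $\psi(\theta)$ that is not defeated by $\theta$ and satisfies $(*)$, with $F$ the set of vertices of the germs already chosen. This contradicts Lemma~\ref{lem:germs}, applied with $t(y)=y(a)$.

Now define germs $e^0,e^1,\dots$ by recursion. Let $K_m$ be the set of vertices of the germs $e^l$ for $l<m$. For each $a$, let $e^m(a)\in H_a$ be given by the claim for $K_m$ and $a$, and let $e^m$ be the germ of this sequence. Choose an infinite set $M$ such that the tuples of $e^m$, for $m\in M$, form a sunflower. After deleting $\min M$, we can assume that its constant entries belong to $K_m$ for all $m\in M$.

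Fix $m\in M$. For most $a$, the tuple of $e^m(a)$ has the entry $y(a)$ at each coordinate where the sunflower is constant with value $y$. For such an $a$, all but finitely many $e^{m'}$ with $m'\in M$ satisfy $(*)$ for $K_m$, for $\theta=e^m(a)$, and for the corresponding $F$. Therefore:
\begin{equation}\label{eq:defeat}
\text{for $m\in M$ and most $a$,\quad $e^m(a)$ defeats $e^{m'}$ for all but finitely many $m'\in M$.}
\end{equation}

We choose alternately $m_0,a_0,m_1,a_1,\dots$, with $a_0<a_1<\cdots$, and put $\theta_{a_l}=e^{m_l}(a_l)$. First take $m_l\in M$ such that $\theta_{a_j}$ defeats $e^{m_l}$ for all $j<l$. Then take $a_l$ satisfying the following finitely many conditions, each of which holds for most integers:
\begin{itemize}
\item the conclusion of \eqref{eq:defeat} holds for $m=m_l$ and $a=a_l$;
\item $(\theta_{a_j},e^{m_l}(a_l))\in E^{a_l}_{a_j,\emptyset}$ for all $j<l$;
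\item for each $u\subseteq\{a_0,\dots,a_{l-1}\}$, everything that Step 1 asserts about $u$ for most $n$ holds for $n=a_l$.
\end{itemize}
Let $B=\{a_l\mid l\in\N\}$. We have $(\theta_a,\theta_n)\in E^n_{a,\emptyset}$ for all $a<n$ in $B$.

\medskip
\emph{Step 3: expansion.} We define $\theta_u\in H_u$ for all $u\subseteq B$, by induction on the size of $u$. Singletons have been treated. If $u=asn$, choose $\theta_u\in\pi_{as,n}^{-1}(\theta_{as})$, and choose it with $(\theta_u,\theta_{sn})\in E_{a,sn}$ if this is possible. For $Z\in\cube B$, the element $\theta_{Z|l}$ is the same for all $l$ such that $Z|l$ is terminal. Call it $e(Z)$. Then $e(Z)\in H_Z$, and $Z\mapsto e(Z)$ is locally constant.

By \eqref{eq:proj}, the domains of the tuples $\bar\theta_{Z|l}$ increase with $l$, and are eventually equal to $k$. Let $\ell_i(Z)$ be the least $l$ for which $i$ is in the domain. Since the maps $y\mapsto y(n)$ are injective, two entries of $\bar\theta_{Z|l}$ are equal exactly when the corresponding entries of $e(Z)$ are. Thin $B$ so that $\ell_i(Z)\leq\ell_i(Z^-)$ for all $i<k$, and so that the set $\{(i,j)\mid e(Z)_i=e(Z)_j\}$ does not depend on $Z$. Then none of the pairs $(\theta_{Z|l},\theta_{Z^-|l})$ clashes.

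Fix $Z=\{z_0<z_1<\cdots\}\subseteq B$, and put $s_l=Z^-|l$, so that $Z|(l+1)=z_0s_l$. For $l\geq1$ consider the statement
\[
(S_l)\qquad(\theta_{Z|l},\theta_{s_l})\in E^{z_l}_{z_0,s_{l-1}}.
\]
Step 2 gives $(S_1)$. Assume $(S_l)$. As there is no clash, \eqref{eq:En} and the choice of $\theta_{Z|(l+1)}$ give
\[
(\theta_{Z|(l+1)},\theta_{s_l})\in E_{z_0,s_l}.
\]
If $s_l$ is not terminal, then $(S_{l+1})$ follows from \eqref{eq:profile}, because $\pi_{s_l,z_{l+1}}(\theta_{s_{l+1}})=\theta_{s_l}$. So we eventually reach a terminal $s_l$. For this $l$, the last display says that $(e(Z),e(Z^-))\in E_Z$.
\end{proof}

\section{Guessing}

Think of each $Z$ as an opponent, who answers every finite partial function $t$ with a tuple $r_Z(t)$. We would like $t$ to compute the answer of $Z$ from the answer of $Z^-$. The next theorem says that this can be done on some of the coordinates, while the other coordinates can be moved out of any finite set.

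\begin{theorem}[Guessing Theorem]\label{thm:guess}
Let $D$ be a countably infinite set. Let $Z\mapsto r_Z$ be a Borel family on $\cube A$, where $r_Z$ maps the finite partial functions from $D$ to $D$ into $D^k$. Then there are an infinite $B\subseteq A$, a set $J\subseteq k$ and a Borel family $\kappa:\cube B\to D^J$ with the following property. For every $Z\in\cube B$ and every finite $F\subseteq D$, there is a finite partial function $t$ such that:
\begin{enumerate}
\item $r_Z(t)_i=\kappa(Z)_i=t(\kappa(Z^-)_i)$ for all $i\in J$;
\item $r_Z(t)_i\notin F$ for all $i\in k\setminus J$.
\end{enumerate}
\end{theorem}

\begin{proof}
We can assume that $D=\N$ and that $Z\mapsto r_Z$ is locally constant. We define initial segments $\lambda_l(Z)$ and $\lambda_l^+(Z)$ of $Z$. Let $\lambda_0(Z)$ be the shortest non-empty $s\sqsubset Z$ such that $r_{Z'}=r_Z$ for all $Z'\sqsupset s$ in $\cube A$. Let $\lambda^+_l(Z)=\lambda_l(Z)\cup\lambda_l(Z^-)$, and obtain $\lambda_{l+1}(Z)$ by adding to $\lambda^+_l(Z)$ the next element of $Z$. By induction on $l$,
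\begin{equation}\label{eq:stop}
\lambda_l^+(Z)\sqsubset Z'\quad\text{implies}\quad\lambda_l(Z')=\lambda_l(Z)\text{ and }\lambda_l(Z'^-)=\lambda_l(Z^-),
\end{equation}
and the first equality only needs $\lambda_l(Z)\sqsubset Z'$. Put $\mu_l(Z)=\max\lambda_l(Z)$.

We truncate the answers at $b_Z=\mu_{k+1}(Z)+1$. Let $H_Z=\{0,\dots,b_Z\}^k$ and $\rho_Z(t)_i=\min(r_Z(t)_i,b_Z)$. Let $E_Z$ consist of the pairs $(e,e')\in H_Z\times H_{Z^-}$ such that $\rho_Z(t)=e=t\circ e'$ for some finite partial function $t$. This relation is unavoidable: if $t$ witnesses that $\phi$ is consistent and $e=\rho_Z(t)$, then $(e,\phi(e))\in E_Z$.

Apply the Reflection Theorem~\ref{thm:reflect}, and for each $Z$ pick the first witness $t$ in a fixed enumeration. We get an infinite $B$ and a Borel family $Z\mapsto t_Z$ on $\cube B$ with
\begin{equation}\label{eq:fixed}
t_Z\circ\rho_{Z^-}(t_{Z^-})=\rho_Z(t_Z).
\end{equation}

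Put $y(Z)=r_Z(t_Z)$. Thin $B$ so that, for each $l\leq k+1$, the set $J_l=\{i<k\mid y(Z)_i\leq\mu_l(Z)\}$ does not depend on $Z$. These $k+2$ subsets of $k$ increase with $l$, so $J_l=J_{l+1}$ for some $l\leq k$. Call this set $J$, and let $\kappa(Z)$ be the restriction of $y(Z)$ to $J$. Once $\lambda_l(Z)$ is given, there are finitely many possibilities for $\kappa(Z)$. By Fact~\ref{fact:ramsey}(4), we can thin $B$ so that $\kappa(Z)$ depends only on $\lambda_l(Z)$. The coordinates in $J$ are not affected by the truncation, so \eqref{eq:fixed} gives $t_Z\circ\kappa(Z^-)=\kappa(Z)$.

Now let $Z$ and $F$ be given. Choose $Z'\in\cube B$ that begins with $\lambda^+_l(Z)$ and whose next element exceeds all members of $F$. By \eqref{eq:stop} we have $r_{Z'}=r_Z$, $\kappa(Z')=\kappa(Z)$ and $\kappa(Z'^-)=\kappa(Z^-)$. So $t=t_{Z'}$ satisfies the first item. If $i\notin J=J_{l+1}$, then $r_Z(t)_i=y(Z')_i>\mu_{l+1}(Z')$, and $\mu_{l+1}(Z')$ is the next element just chosen. This gives the second item.
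\end{proof}

\chapter{The reduction game}\label{ch:game}

In this chapter we prove Theorem~\ref{thm:compact}. For a point $p$ in the domain of a compact system, $[p]_m$ denotes the set of points of that domain that have the same first $m$ digits as $p$.

\section{The rules}

Let $\F=(X,(f_i)_{i<k},c)$ and $\G=(X',(g_i)_{i<k},d)$ be compact systems. The game $\Gamma(\F,\G)$ has infinitely many rounds. Each round produces points $p\in X$ and $q\in X'$, and integers $m$ and $N$. We write $U=[p]_m$ and $V=[q]_N$. Before the first round, $m=N=0$, $U=X$ and $V=X'$. A new round, producing $p',m',q',N'$, is played as follows.
\begin{enumerate}[label=(\arabic*)]
\item II plays a finite partial function $t$ from $\HH$ to $\HH$.
\item I plays a point $p'\in U$.
\item II plays an integer $m'>m$.
\item I plays a finite set $F\subseteq\HH$.
\item II plays a point $q'\in V$ such that, for all $i,j<k$:
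\begin{enumerate}[label=(\alph*)]
\item if $g_i(q')=g_j(q')$, then $f_i(p')=f_j(p')$;
\item if $g_i(q')=g_i(q)$, then $f_i(p')=f_i(p)$;
\item either $(g_i(q'),f_i(p'))\in t$, or $g_i(q')\notin F$.
\end{enumerate}
\item I plays an integer $N'>N$.
\end{enumerate}
Rule (b) is omitted in the first round. The first player to break a rule loses. If no rule is broken, the sets $U$ shrink to a point $x\in X$ and the sets $V$ to a point $x'\in X'$. Then II wins if and only if $c(x)\leq_Qd(x')$.

Give the set of moves the discrete topology. The points $x$ and $x'$ depend continuously on the legal play, so the winning condition is Borel. By Martin's theorem, a game on an arbitrary set of moves with a Borel winning condition is determined \cite{Martin}, \cite[20.5]{Kechris}. Hence $\Gamma(\F,\G)$ is determined.

\section{From a strategy to a reduction}

\begin{proposition}\label{prop:strategy}
If II has a winning strategy in $\Gamma(\F,\G)$, then $\F\leq\G$.
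\end{proposition}

\begin{proof}
We only consider plays in which II follows the strategy. For $n\geq1$, a \emph{position of level $n$} is such a play, stopped just after move (5) of the $n$-th round. The empty play is the position of level $0$.

We build finite sets $P_n$ of positions of level $n$. Each member of $P_{n+1}$ extends one of $P_n$, and the sets $U$ of the members of $P_n$ partition $X$. At the same time we build a finite partial function $T$ from $\HH$ to $\HH$, which is initially empty and is only ever enlarged. It contains the pairs $(g_i(q),f_i(p))$, for $i<k$, of all non-empty positions built so far. At any moment, let $\varepsilon$ be the minimum of $1$ and the distances between distinct points of $\dom T$. This number can only decrease.

Given $P_n$, treat its members one after the other. Take one of them, with last moves $p,m,q$ if $n\geq1$. In that case, let I end the round with an $N$ so large that
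\begin{equation}\label{eq:small}
\operatorname{dist}(g_i(z),g_i(q))<\varepsilon/2\qquad\text{for all }z\in[q]_N\text{ and }i<k.
\end{equation}
Let $T_0$ be the present value of $T$. Player II opens the next round with some $t$. Add to $T$ the pairs of $t$ whose first entry is not in $\dom T_0$.

To each possible move $p'\in U$, the strategy replies with some $m'$. The sets $[p']_{m'}$ cover the compact set $U$, and any two of them are nested or disjoint. So finitely many of them partition $U$. Treat the corresponding points $p'$ in turn. For each, let I play $F=\dom T$, and let $q'$ be the reply. We claim that each pair $(g_i(q'),f_i(p'))$ either belongs to $T$ or has its first entry outside $\dom T$. By rule (c), we need only consider a pair that belongs to $t$.
\begin{itemize}
\item If $g_i(q')\notin\dom T_0$, the pair has been added to $T$.
\item If $g_i(q')\in\dom T_0$, then $n\geq1$, and $g_i(q')=g_i(q)$ by \eqref{eq:small}. By rule (b) the pair equals $(g_i(q),f_i(p))$, which is in $T$.
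\end{itemize}
By the claim and rule (a), we can add these $k$ pairs to $T$, and it remains a function. Put the new position in $P_{n+1}$. This completes the construction.

Let $x\in X$. The positions whose set $U$ contains $x$ form an infinite play. Write $p^n,q^n,N^n$ for its moves in the $n$-th round. Then $p^n\to x$, and we set $\sigma(x)=\lim_nq^n$. The map $\sigma$ is continuous, since it sends the set $U$ of each member of $P_n$ into the corresponding $[q^n]_{N^n}$, and $N^n\geq n$. As the strategy is winning, $c(x)\leq_Qd(\sigma(x))$.

Suppose that $g_i\sigma(x)=g_j\sigma(\tilde x)$, and mark the moves associated with $\tilde x$ by a tilde. Fix $n\geq1$, and consider $T$ and $\varepsilon$ at the moment when $P_n$ was completed. Both $g_i(q^n)$ and $g_j(\tilde q^n)$ belong to $\dom T$. By \eqref{eq:small}, their distance is less than $\varepsilon$, so they are equal. Since $T$ is a function, $f_i(p^n)=f_j(\tilde p^n)$. In the limit, $f_i(x)=f_j(\tilde x)$.

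Hence $\{(g_i\sigma(x),f_i(x))\mid x\in X,\ i<k\}$ is the graph of a function $\tau$. This graph is compact, so $\tau$ is continuous, and $(\sigma,\tau)$ witnesses $\F\leq\G$.
\end{proof}

\section{One round in all the games}

From now on, $Z\mapsto\F_Z$ is as in Theorem~\ref{thm:compact}. By determinacy and Proposition~\ref{prop:strategy}, player I has a winning strategy $\Sigma_Z$ in $\Gamma_Z=\Gamma(\F_Z,\F_{Z^-})$. We choose it to depend only on the pair $(\F_Z,\F_{Z^-})$, so there are countably many strategies.

\begin{definition}
A \emph{stage} is a Borel family $Z\mapsto\varrho_Z$ on $\cube\N$, where $\varrho_Z$ is a finite sequence of complete legal rounds of $\Gamma_Z$ in which I follows $\Sigma_Z$, subject to the conditions below. We write $p_Z,m_Z,q_Z,U_Z,V_Z$ for the current data of $\varrho_Z$. Whenever $Y\in\cube\N$, $Z=Y^-$ and $\varrho_Y$ is non-empty, we require:
\begin{enumerate}[label=(S\arabic*)]
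\item $\varrho_Z$ is non-empty and $U_Z\subseteq V_Y$;
\item for each $i<k$, if $f_{Z,i}(q_Y)\in f_{Z,i}(U_Z)$, then $f_{Z,i}(q_Y)=f_{Z,i}(p_Z)$.
\end{enumerate}
\end{definition}

The empty plays form a stage. Note that $U_{Y^-}\subseteq V_Y$ also holds when $\varrho_Y$ is empty.

\begin{lemma}\label{lem:round}
Let $(\varrho_Z)_Z$ be a stage and let $A\subseteq\N$ be infinite. There are an infinite $B\subseteq A$ and a stage obtained by adding one round to $\varrho_Z$ for every $Z\in\cube B$, and leaving the other plays unchanged.
\end{lemma}

\begin{proof}
If II plays $t$ after $\varrho_Z$, then $\Sigma_Z$ replies with a point $p'$. Put $r_Z(t)=(f_{Z,i}(p'))_{i<k}$. There are countably many maps $r_Z$. So there is a countably infinite $D\subseteq\HH$ such that $r_Z(t)\in D^k$ whenever $t\subseteq D\times D$. Apply the Guessing Theorem~\ref{thm:guess} to get $B\subseteq A$, $J$ and $\kappa$.

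Call $Y\in\cube B$ a \emph{predecessor} of $Z\in\cube B$ if $Y^-=Z$. Each $Z$ has finitely many predecessors, and they have a smaller minimum. We define the new rounds by recursion on $\min Z$. Assume that the first four moves $t_Y,p'_Y,m'_Y,F_Y$ of the new round have been defined for all predecessors $Y$ of $Z$.
\begin{itemize}
\item Let $t_Z$ be the first function, in a fixed enumeration, that satisfies the conclusion of the Guessing Theorem for $Z$ and $F=D\cap\bigcup_YF_Y$. Let $p'_Z$ be the reply of $\Sigma_Z$.
\item In the game $\Gamma_Y$ of each predecessor, let II play $q'_Y=p'_Z$. If this move is legal, let $N'_Y$ be the reply of $\Sigma_Y$. Otherwise put $N'_Y=0$.
\item Let $m'_Z$ be the least integer that exceeds $m_Z$ and all these $N'_Y$, and is such that $U'_Z=[p'_Z]_{m'_Z}$ satisfies
\begin{equation}\label{eq:leave}
f_{Z,i}(p_Z)\in f_{Z,i}(U'_Z)\quad\text{implies}\quad f_{Z,i}(p_Z)=f_{Z,i}(p'_Z)
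\end{equation}
for all $i<k$. This is possible by continuity, and the condition is omitted if $\varrho_Z$ is empty. Let $F_Z$ be the reply of $\Sigma_Z$.
\end{itemize}
Each choice is determined by finitely many of the values of Borel families at $Z$, at $Z^-$ and at the predecessors of $Z$. So these moves form Borel families. Thin $B$ so that the two sets
\begin{gather*}
\{(i,j)\mid f_{Z,i}(p'_Z)=f_{Z,j}(p'_Z)\},\\
\{i\mid\varrho_Z\text{ is non-empty and }f_{Z,i}(p'_Z)=f_{Z,i}(p_Z)\}
\end{gather*}
do not depend on $Z\in\cube B$.

Let $Y\in\cube B$ and $Z=Y^-$. We check that $q'_Y=p'_Z$ is legal in $\Gamma_Y$, where the functions on the side of II are the $f_{Z,i}$. First, $p'_Z\in U_Z\subseteq V_Y$.
\begin{enumerate}[label=(\alph*)]
\item This rule holds because the first set above is the same for $Y$ and $Z$.
\item Suppose that $\varrho_Y$ is non-empty and $f_{Z,i}(p'_Z)=f_{Z,i}(q_Y)$. By (S2), this value is $f_{Z,i}(p_Z)$. So $i$ belongs to the second set for $Z$, hence for $Y$. That is, $f_{Y,i}(p'_Y)=f_{Y,i}(p_Y)$.
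\item If $i\in J$, then $(f_{Z,i}(p'_Z),f_{Y,i}(p'_Y))=(\kappa(Z)_i,\kappa(Y)_i)$ belongs to $t_Y$. If $i\notin J$, then $f_{Z,i}(p'_Z)\notin F_Y$ by the choice of $t_Z$.
\end{enumerate}

It remains to check (S1) and (S2) for the new plays. Let $Y\in\cube\N$ and $Z=Y^-$. If $Y\subseteq B$, both conditions hold because $q'_Y=p'_Z$ and $m'_Z>N'_Y$. If $Z\not\subseteq B$, neither play has changed. Suppose finally that $Z\subseteq B$, $Y\not\subseteq B$ and $\varrho_Y$ is non-empty. Then $U'_Z\subseteq U_Z\subseteq V_Y$. If $f_{Z,i}(q_Y)\in f_{Z,i}(U'_Z)$, this value equals $f_{Z,i}(p_Z)$ by the old (S2), and so it equals $f_{Z,i}(p'_Z)$ by \eqref{eq:leave}.
\end{proof}

\section{The iteration}

\begin{proof}[Proof of Theorem~\ref{thm:compact} and of the Main Theorems]
We define stages $\varrho^\alpha$ and infinite sets $A_\alpha$ by recursion on $\alpha<\omega_1$. We continue as long as the following holds:
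\begin{itemize}
\item[$(\dagger_\alpha)$] every infinite set is included in $A_\beta$ for only finitely many $\beta<\alpha$.
\end{itemize}
Start with the empty plays. Given $\varrho^\alpha$, choose an infinite set $A$ such that $A\setminus A_\beta$ is finite for all $\beta<\alpha$. Lemma~\ref{lem:round} gives $A_\alpha\subseteq A$ and $\varrho^{\alpha+1}$. Thus the play attached to $Z$ gains a round at step $\alpha$ exactly when $Z\subseteq A_\alpha$.

If $\alpha$ is a limit and $(\dagger_\alpha)$ holds, then for each $Z$ the sequence $(\varrho^\beta_Z)_{\beta<\alpha}$ is eventually constant. Let $\varrho^\alpha_Z$ be its final value. This is a Borel family, as $\alpha$ is countable. It is a stage, because (S1) and (S2) involve only two plays at a time.

By Lemma~\ref{lem:tower}, the recursion cannot run through all countable ordinals. Let $\delta<\omega_1$ be least such that $(\dagger_\delta)$ fails. It is a limit ordinal. Fix an infinite set $W$ included in $A_\beta$ for infinitely many $\beta<\delta$.

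For $Z\in\cube W$, the union of the finite plays $\varrho^\beta_Z$, for $\beta<\delta$, is an infinite legal play of $\Gamma_Z$ in which I follows $\Sigma_Z$. Let $x_Z\in X_Z$ be the point to which its sets $U$ shrink. The map $Z\mapsto x_Z$ is Borel, being a pointwise limit of Borel maps along a sequence cofinal in $\delta$. At every stage we have $x_{Z^-}\in U_{Z^-}\subseteq V_Z$, so the sets $V$ of this play shrink to $x_{Z^-}$. Since $\Sigma_Z$ is winning,
\[
c_Z(x_Z)\not\leq_Qc_{Z^-}(x_{Z^-}).
\]
This proves Theorem~\ref{thm:compact}. The Main Theorems follow by Proposition~\ref{prop:deduce}.
\end{proof}

\chapter{Concluding remarks and open questions}\label{ch:conclusion}

\section{Comments and consequences}

In a \wqo{}, every subset lies above finitely many of its members. So our results give finite basis theorems for free.

\begin{corollary}
Fix $k$. Let $\mathcal P$ be a class of $k$-covered Borel functions, as in Main Theorem~\ref{main2}, that is closed downwards under $\leq$ among such functions. Then there are finitely many functions $h_1,\dots,h_n$ such that a $k$-covered Borel function $f$ belongs to $\mathcal P$ if and only if $h_j\not\leq f$ for all $j$. The same holds for downward closed classes of Borel $k$-ary relations under $\preceq$.
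\end{corollary}

Main Theorem~\ref{main1} is informative for discrete spaces too. View a relation on $\N$ as the domain of a system, with the projections as functions.

\begin{corollary}
Let $Q$ be a \bqo{}. For relations $R,S\subseteq\N^k$ labelled by $Q$, put $R\leq S$ if there is $\tau:\N\to\N$ such that every tuple of $R$ is the image under $\tau^k$ of a tuple of $S$ with a greater or equal label. This is a \bqo{}.
\end{corollary}

Our proof gives no description of the degrees. In each of the two special cases from which we started, one is known.

\begin{question}
Is there a normal form for labelled $k$-systems that extends both the Precise Structure Theorem of \cite{CP} and the terms of \cite{KM}?
\end{question}

\section{Sharpness}

Three natural strengthenings of Main Theorem~\ref{main1} are false.

\begin{proposition}
There is an infinite antichain in each of the following situations.
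\begin{enumerate}
\item The map $\tau$ is required to be injective, even for $k=2$ and finite domains.
\item Systems consist of infinitely many functions, even for one-point domains.
\item Domains may be arbitrary Polish spaces, even for constant functions and two labels.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first item, let $R_n$ be the edge set of a directed cycle of length $n\geq3$, with the two projections. If $(\sigma,\tau)$ reduces $R_m$ to $R_n$ and $\tau$ is injective, then $\tau^{-1}$ embeds the first cycle in the second. So $m=n$.

For the second, let $\F_n$ be the one-point system in which $f_i$ has value $1$ if $i=n$ and value $0$ otherwise. Given $m\neq n$, pick $l\notin\{m,n\}$. The functions with indices $m$ and $l$ agree in $\F_n$ and differ in $\F_m$, so $\F_m\not\leq\F_n$.

In the third situation, $\leq$ includes Wadge reducibility between Borel sets. By a theorem of Schlicht \cite{Schlicht}, this has infinite antichains on every Polish space that is not zero-dimensional.
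\end{proof}

We stress that $k$ is fixed in Main Theorem~\ref{main2}. We make no claim about the union of these classes over all $k$.

One strengthening that we have not been able to decide would combine our theorem with that of Louveau and Saint-Raymond \cite{LSR}. The choices of germs in the proof of the Reflection Theorem~\ref{thm:reflect} take no account of an order on the domain.

\begin{question}
Do compact $k$-systems labelled by a \bqo{} remain \bqo{} if $\sigma$ is required to be strictly increasing for the lexicographic order of $\cantor$?
\end{question}

\end{document}
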